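\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\newtheorem*{ThmThree}{Theorem 3}
\newtheorem*{Defn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dirichlet series with almost periodic coefficients]{Zeros of Dirichlet series with almost periodic coefficients and of irrational twists of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

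\begin{abstract}
We prove that a Dirichlet series has many zeros just to the right of the line $\re s=1$ unless its coefficients are approximately multiplicative at products of two primes. This allows us to extend the theorem of Saias and Weingartner from periodic to almost periodic coefficients, and to the Fourier coefficients of any measure with an atom: the only series which escape having such zeros come from a single Dirichlet $L$-function. We also show that every irrational additive twist of the $L$-function of a holomorphic or Maass newform takes every complex value in its half-plane of absolute convergence.
\end{abstract}

\maketitle

\section{Introduction}

An Euler product keeps an $L$-function from vanishing in the half-plane $\re s>1$. In 1936, Davenport and Heilbronn \cite{DH} discovered that close relatives of $L$-functions, among them Hurwitz and Epstein zeta functions, do vanish there; see also Cassels \cite{Ca} and Conrey and Ghosh \cite{CG}. This raised the problem of deciding, within a natural class of Dirichlet series
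\begin{equation}\label{F}
F(s)=\sum_{n=1}^\infty\frac{a(n)}{n^s},
\end{equation}
which members can be free of such zeros. The conclusion one hopes for in all other cases is the following.

\begin{Defn}
The series $F$ has \emph{dense zeros} if there is an $\eta>0$ such that, whenever $1<\sigma_1<\sigma_2<1+\eta$, the number of zeros of $F$ with $\sigma_1<\re s<\sigma_2$ and $|\im s|\le T$ is $\gg T$ for all large $T$. The implied constant may depend on $F$, $\sigma_1$ and $\sigma_2$.
\end{Defn}

Saias and Weingartner \cite{SW} solved the problem for periodic coefficients. They showed that $F$ then has dense zeros unless $F(s)=P(s)L(s,\chi)$ for a Dirichlet polynomial $P$ and a Dirichlet character $\chi$. Booker and Thorne \cite{BT} treated combinations of automorphic $L$-functions, and Righetti \cite{R1,R2} treated combinations of more general Euler products.

Each of these last arguments begins by writing $F$ in terms of finitely many Euler products, whose values can then be steered independently. That starting point is lost once the coefficients involve an irrational frequency. It is not available for almost periodic coefficients, or for the twist $\sum\lambda(n)e(n\alpha)n^{-s}$ of a modular $L$-function by an irrational $\alpha$, where $e(x)=e^{2\pi ix}$. To our knowledge the problem has remained open for both of these classes. We settle it here by an argument which needs no decomposition into Euler products.

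Let $\A$ be the closure, in the supremum norm, of the linear span of the sequences $e(R(n))$, $n\ge1$, where $R$ runs over the real polynomials. The linear polynomials alone give Bohr's almost periodic sequences. We call $R$ \emph{irrational} if one of its coefficients, other than the constant term, is irrational. We call a bounded sequence $r$ \emph{null} if
\begin{equation}\label{null}
\sum_{p\le X}\frac{|r(dp)|}{p}=o(\log\log X)\qquad\text{for every fixed }d\ge1.
\end{equation}
The letters $p$ and $q$ always denote primes.

\begin{ThmOne}
Let $a=g+r$, where $g\in\A$ is not identically zero and $r$ is null. Suppose that the series \eqref{F} does not have dense zeros. Then $r$ vanishes identically, and there is a primitive Dirichlet character $\chi$ such that $a$ is the uniform limit of the coefficient sequences of series $P_k(s)L(s,\chi)$, where the $P_k$ are Dirichlet polynomials. If $g$ is a finite linear combination of the sequences $e(R(n))$, then $F(s)=P(s)L(s,\chi)$ for a Dirichlet polynomial $P$.
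\end{ThmOne}

\noindent{\sc Remarks}:
\begin{description}
\item[(\emph{i})] The theorem applies to $a(n)=\int e(nx)\,d\mu(x)$ for every finite complex measure $\mu$ on $\R/\Z$ which has an atom; see Lemma \ref{wiener}.
\item[(\emph{ii})] Taking $g=1$, we find that $\zeta(s)$ is the only Dirichlet series with $a(n)\to1$ and no zeros in $\re s>1$.
\item[(\emph{iii})] The passage to a limit in the conclusion is necessary, as $\zeta(s)\zeta(s+2)$ shows. Also, $\A$ cannot be replaced by the almost periodic sequences of Besicovitch, which include the coefficients of $\zeta(s)/\zeta(2s)$.
\end{description}

Our second result concerns twists of Euler products.

\begin{ThmTwo}
Let $\lambda$ be a multiplicative function such that $\lambda(n)\ll n^\theta$ for some $\theta<\frac12$, and such that for large $X$,
\begin{equation}\label{moments}
\sum_{p\le X}\frac{|\lambda(p)|^2}{p}\ll\log\log X\ll\sum_{p\le X}\frac{|\lambda(p)|}{p}.
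\end{equation}
Then for every irrational polynomial $R$ and every $c\in\C$, the series
\[
\sum_{n=1}^\infty\frac{\lambda(n)e(R(n))}{n^s}-c
\]
has dense zeros.
\end{ThmTwo}

\noindent{\sc Remarks}:
\begin{description}
\item[(\emph{i})] No Diophantine condition is imposed on $R$.
\item[(\emph{ii})] The hypotheses hold for the divisor functions and for the coefficients of Dedekind zeta functions. By Rankin--Selberg theory they hold for cuspidal automorphic $L$-functions satisfying the Ramanujan conjecture, and so for holomorphic newforms.
\item[(\emph{iii})] They also hold unconditionally for Maass newforms. Any $\theta>7/64$ is allowed \cite{KS}. Rankin--Selberg theory for the form and for its symmetric square \cite{GJ} gives $\sum_{p\le X}|\lambda(p)|^2/p\asymp\log\log X$ and $\sum_{p\le X}|\lambda(p)|^4/p\ll\log\log X$. H\"older's inequality then gives \eqref{moments}.
\end{description}

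Finally, we can allow discontinuous functions of the phases.

\begin{ThmThree}
Let $R_1,\dots,R_k$ be real polynomials such that every non-trivial integer combination of them is irrational. Let $\Psi:(\R/\Z)^k\to\C$ be Riemann integrable and not almost everywhere constant. Then for every $c\in\C$, the series
\[
\sum_{n=1}^\infty\frac{\Psi(R_1(n),\dots,R_k(n))}{n^s}-c
\]
has dense zeros.
\end{ThmThree}

This covers Hecke's series $\sum(\{n\alpha\}-\frac12)n^{-s}$ from \cite{He} for every irrational $\alpha$. It also covers the Beatty zeta function $\sum\lfloor n\gamma\rfloor^{-s}$ for every irrational $\gamma>1$: take $R_1(n)=n/\gamma$, and let $\Psi$ be the indicator function of an arc of length $1/\gamma$.

All three theorems come from one criterion, which we state next.

\section{The general criterion and an outline of its proof}

Call a sequence $a$ \emph{admissible} if it is not identically zero and $a(n)\ll h(n)$, where $h\ge0$ is multiplicative and satisfies
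\begin{equation}\label{adm}
h(n)\ll n^\theta\ \text{ for some }\theta<\tfrac12,\qquad \sum_{n=1}^\infty\frac{h(n)}{n^\sigma}<\infty\ \text{ for all }\sigma>1.
\end{equation}
Every non-zero bounded sequence is admissible, with $h=1$. For $m\ge1$ put
\[
\Delta_m(p,q)=\sum_{dd'=m}\bigl(a(d)\,a(d'pq)-a(dp)\,a(d'q)\bigr).
\]
In particular $\Delta_1(p,q)=a(1)a(pq)-a(p)a(q)$. If $a$ is multiplicative, then $\Delta_m(p,q)=0$ for distinct primes $p,q>m$. The absence of zeros forces this to remain true on average.

\begin{theorem}\label{criterion}
Let $a$ be admissible, and suppose that $F$ does not have dense zeros. Then for every $m\ge1$ there are constants $y$ and $C$ with the following property. For all disjoint finite sets $\PP,\QQ$ of primes exceeding $y$, and all complex numbers $u_p,v_q$ of modulus at most $1$,
\[
\Biggl|\sum_{p\in\PP}\sum_{q\in\QQ}\frac{u_pv_q}{pq}\,\Delta_m(p,q)\Biggr|\le C\Biggl(1+\sum_{p\in\PP\cup\QQ}\frac{h(p)}{p}\Biggr).
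\]
\end{theorem}

The trivial bound is the product of $\sum_{\PP}h(p)/p$ and $\sum_{\QQ}h(q)/q$, and the theorem replaces this product by a sum. The argument has three steps, and a fourth leads to the applications.

\medskip
\noindent\underline{\sc Step 1: Multiplicative twists}

Let $\DD$ be the set of completely multiplicative functions $f$ with $f(1)=1$ and $|f(p)|\le1$ for all $p$. Let $\TT\subset\DD$ consist of those with $|f(p)|=1$ for all $p$. We regard $\DD$ as a product of closed discs and $\TT$ as a product of circles. Following Bohr \cite{Bo}, write
\[
F(s;f)=\sum_{n=1}^\infty\frac{a(n)f(n)}{n^s}.
\]
For fixed $\sigma>1$, the function $F(\sigma;\cdot)$ is continuous on $\DD$ and holomorphic in each coordinate. The following principle is classical; we recall its proof in Section \ref{secbohr}.

\begin{prop}\label{bohr}
Let $a$ be admissible and let $1<\sigma_1<\sigma<\sigma_2$. If $F(\sigma;f)=0$ for some $f\in\TT$, then $F$ has $\gg T$ zeros with $\sigma_1<\re s<\sigma_2$ and $|\im s|\le T$, for all large $T$.
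\end{prop}

\noindent\underline{\sc Step 2: From circles to discs}

If $F(\sigma;\cdot)$ does not vanish on $\TT$, it has a winding number in each coordinate. In Section \ref{secdisc} we show that these numbers are zero beyond a point which does not depend on $\sigma$. This gives the following.

\begin{prop}\label{disc}
For every admissible $a$ there is a number $y_0$ with the following property. If $1<\sigma\le2$ and $F(\sigma;f)\ne0$ for all $f\in\TT$, then $F(\sigma;f)\neq0$ for all $f\in\DD$ such that $|f(p)|=1$ for $p\le y_0$.
\end{prop}

This use of winding numbers is familiar from function theory in polydiscs \cite{Ru} and from the theory of amoebas \cite{FPT}. What matters here is the uniformity as $\sigma\to1$.

\medskip
\noindent\underline{\sc Step 3: Taking the logarithm}

We now attach one complex variable to the primes of $\PP$ and another to the primes of $\QQ$. The result is a zero-free function on the bidisc, which is at most exponentially large in $\sum h(p)/p$. Carath\'eodory's inequality therefore bounds the Taylor coefficients of its logarithm linearly in $\sum h(p)/p$. The mixed coefficient of order two contains $\Delta_m$, and Theorem \ref{criterion} follows. This is done in Section \ref{seclog}.

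\medskip
\noindent\underline{\sc Step 4: Bilinear cancellation}

For irrational $R$, bilinear sums of $e(R(pq))$ cancel. This is the mechanism behind the estimates of Daboussi and Delange \cite{DD} and of Montgomery and Vaughan \cite{MV} for exponential sums with multiplicative coefficients. Thus irrational frequencies disappear from the term $a(d'pq)$ of $\Delta_m$, while they survive in the term $a(dp)a(d'q)$. Theorem \ref{criterion} does not permit such an imbalance. Section \ref{secprimes} collects the facts about primes that we need. Theorem 1 is proved in Section \ref{secone}, and Theorems 2 and 3 in Section \ref{sectwo}.

\section{Multiplicative twists: proof of Proposition \ref{bohr}}\label{secbohr}

The function $s\mapsto F(s;f)$ is not identically zero, since its coefficients are not all zero. Choose $\rho>0$ so that the disc $|s-\sigma|\le\rho$ lies in the strip $\sigma_1<\re s<\sigma_2$, and so that $|F(s;f)|\ge\delta>0$ on its boundary. By absolute convergence there are $N$ and $\epsilon>0$ such that the inequalities
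\[
|p^{-it}-f(p)|<\epsilon\qquad(p\le N)
\]
imply $|F(s+it)-F(s;f)|<\delta$ throughout the disc. For such $t$, Rouch\'e's theorem provides a zero of $F$ within distance $\rho$ of $\sigma+it$.

The numbers $\log p$ are linearly independent over $\Q$. By the Kronecker--Weyl theorem, the set of such $t$ in $[0,T-\rho]$ therefore has measure $\gg T$. A single zero accounts for a set of $t$ of measure at most $2\rho$, and the proposition follows. \qed

\section{From circles to discs: proof of Proposition \ref{disc}}\label{secdisc}

Fix $n_0$ with $a(n_0)\ne0$, and let $p>n_0$. Writing $z=f(p)$, we have
\[
F(\sigma;f)=\sum_{k\ge0}F_k(f)z^k,\qquad F_k(f)=\frac1{p^{k\sigma}}\sum_{p\nmid n}\frac{a(p^kn)f(n)}{n^\sigma},
\]
where $F_k(f)$ does not depend on $z$. The functions $f\mapsto f(n)$ are orthonormal for Haar measure on $\TT$. Hence, uniformly for $1<\sigma\le2$,
\[
\|F_0\|_2\ge\frac{|a(n_0)|}{n_0^2},\qquad
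\|F_k\|_2\ll p^{k(\theta-1)}\Bigl(\sum_n n^{2\theta-2}\Bigr)^{1/2}\ll p^{k(\theta-1)}.
\]
Choose $y_0\ge n_0$, depending only on $a$, so that these bounds give $\sum_{k\ge1}\|F_k\|_2<\|F_0\|_2$ for all $p>y_0$. For each such $p$, the triangle inequality in $L^2$ shows that there is an $f\in\TT$ with
\begin{equation}\label{dominant}
\sum_{k\ge1}|F_k(f)|<|F_0(f)|.
\end{equation}
For this $f$, the loop traced by $F(\sigma;f)$ as $f(p)$ goes round the unit circle has winding number zero about the origin.

Now suppose that $F(\sigma;\cdot)$ does not vanish on $\TT$. By compactness, $|F(\sigma;\cdot)|\ge\delta>0$ there. Let $p_1<p_2<\cdots$ be the primes exceeding $y_0$. Let $\TT_j$ be the set of $f\in\DD$ with $|f(p)|=1$ for all $p\notin\{p_1,\dots,p_j\}$. We claim that $|F(\sigma;\cdot)|\ge\delta$ on every $\TT_j$.

This holds for $\TT_0=\TT$. Assume it for $\TT_j$. The winding number in the coordinate $f(p_{j+1})$ is then a continuous integer-valued function of the remaining coordinates of $f\in\TT_j$. These range over a connected space, so the winding number is constant, and by \eqref{dominant} it is zero. By the argument principle, $F(\sigma;f)$ has no zeros as $f(p_{j+1})$ ranges over the closed unit disc. The minimum modulus principle now gives the claim for $\TT_{j+1}$.

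The union of the $\TT_j$ is dense in the set of $f\in\DD$ which are unimodular at the primes up to $y_0$. By continuity, $|F(\sigma;\cdot)|\ge\delta$ on that whole set. \qed

\section{Taking the logarithm: proof of Theorem \ref{criterion}}\label{seclog}

Since $F$ does not have dense zeros, Proposition \ref{bohr} shows that there are $\sigma\in(1,2]$, arbitrarily close to $1$, for which $F(\sigma;\cdot)$ does not vanish on $\TT$. Fix such a $\sigma$, and put
\[
y=\max(y_0,m),\qquad H=\sum_{p\in\PP\cup\QQ}\frac{h(p)}p.
\]
Choose arbitrary unimodular values $f(p)$ for $p\le y$. For $|z|,|w|\le1$, set
\[
f(p)=zu_p\quad(p\in\PP),\qquad f(q)=wv_q\quad(q\in\QQ),
\]
and let $f$ vanish at all other primes. Then
\[
\Phi(z,w):=F(\sigma;f)=\sum_{i,j\ge0}\Phi_{ij}z^iw^j
\]
is continuous on the closed bidisc and holomorphic inside it. By Proposition \ref{disc} it has no zeros on the closed bidisc.

By \eqref{adm} we have $\sum_p\sum_{k\ge2}h(p^k)/p^k<\infty$. Bounding $\Phi$ by the Euler product of $h$ over the primes at which $f$ may be non-zero, we obtain
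\[
|\Phi_{00}|\le B,\qquad|\Phi(z,w)|\le Be^H,
\]
where $B$ depends only on $a$, $h$ and $y$.

Write $\log\Phi(z,w)=\sum c_{ij}z^iw^j$. On the torus $|z|=|w|=1$, the function $\log(Be^H)-\re\log\Phi$ is non-negative. Its mean is $\log(Be^H/|\Phi_{00}|)$, and its Fourier coefficient at $zw$ is $-c_{11}/2$. Therefore
\[
|c_{11}|\le2\log\bigl(Be^H/|\Phi_{00}|\bigr).
\]
Now $c_{11}=(\Phi_{00}\Phi_{11}-\Phi_{10}\Phi_{01})/\Phi_{00}^2$, and $t^2\log(B/t)\le B^2$ for $0<t\le B$. It follows that
\begin{equation}\label{cara}
|\Phi_{00}\Phi_{11}-\Phi_{10}\Phi_{01}|\le2B^2(1+H).
\end{equation}

Let $\sum'$ denote a sum over positive integers with no prime factor exceeding $y$. The four coefficients in \eqref{cara} are the absolutely convergent sums
\begin{align*}
\Phi_{00}&=\sideset{}{'}\sum_d\frac{f(d)}{d^\sigma}\,a(d),&
\Phi_{11}&=\sideset{}{'}\sum_d\frac{f(d)}{d^\sigma}\sum_{p\in\PP}\sum_{q\in\QQ}\frac{u_pv_q\,a(dpq)}{(pq)^\sigma},\\
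\Phi_{10}&=\sideset{}{'}\sum_d\frac{f(d)}{d^\sigma}\sum_{p\in\PP}\frac{u_p\,a(dp)}{p^\sigma},&
\Phi_{01}&=\sideset{}{'}\sum_d\frac{f(d)}{d^\sigma}\sum_{q\in\QQ}\frac{v_q\,a(dq)}{q^\sigma}.
\end{align*}
Hence
\[
\Phi_{00}\Phi_{11}-\Phi_{10}\Phi_{01}=\sideset{}{'}\sum_k\frac{f(k)}{k^\sigma}\sum_{p\in\PP}\sum_{q\in\QQ}\frac{u_pv_q}{(pq)^\sigma}\,\Delta_k(p,q).
\]
The bound \eqref{cara} holds for every choice of the unimodular values $f(p)$, $p\le y$. Multiply the last identity by $\overline{f(m)}$ and average over these choices. Only the term $k=m$ survives, and so
\[
\Biggl|\sum_{p\in\PP}\sum_{q\in\QQ}\frac{u_pv_q}{(pq)^\sigma}\,\Delta_m(p,q)\Biggr|\le2m^2B^2(1+H).
\]
The sum is finite, and neither $y$ nor $B$ depends on $\sigma$. Letting $\sigma\to1$ through the values found at the start completes the proof. \qed

\section{Polynomial phases at primes and at products of two primes}\label{secprimes}

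Put $\ell(X)=\sum_{p\le X}1/p$. Means and densities over the primes will be taken with the weight $1/p$ and the normalization $\ell(X)$. We use the theorem of Vinogradov and Rhin \cite{Rh}: if $R$ is an irrational polynomial, then $\sum_{p\le X}e(R(p))=o(\pi(X))$. A congruence condition on $p$ can be detected by adding rational linear terms to $R$. So partial summation gives
\begin{equation}\label{rhin}
\sum_{\substack{p\le X\\ p\equiv j\ (\mathrm{mod}\ k)}}\frac{e(R(p))}{p}=o(\ell(X))
\end{equation}
for every irrational $R$ and all fixed $j$ and $k$.

\begin{lemma}\label{bilinear}
Let $R$ be irrational, let $\PP$ be a finite set of primes, and let $\alpha_p,\beta_q\in\C$. Suppose that $\sum_{q\le Y}|\beta_q|^2/q\le M\ell(Y)$ for large $Y$. Then
\[
\limsup_{Y\to\infty}\frac1{\ell(Y)}\Biggl|\sum_{p\in\PP}\sum_{q\le Y}\frac{\alpha_p\beta_q}{pq}\,e(R(pq))\Biggr|\le\Biggl(M\sum_{p\in\PP}\frac{|\alpha_p|^2}{p^2}\Biggr)^{1/2}.
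\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the square of the normalized sum is at most
\[
M\sum_{p,p'\in\PP}\frac{\alpha_p\overline{\alpha_{p'}}}{pp'}\cdot\frac1{\ell(Y)}\sum_{q\le Y}\frac{e(R(pq)-R(p'q))}{q}.
\]
For $p\ne p'$ the polynomial $R(px)-R(p'x)$ is irrational. By \eqref{rhin}, only the diagonal terms survive in the limit.
\end{proof}

\begin{lemma}\label{recur}
Let $g_1,\dots,g_J\in\A$, let $k\ge1$ and let $\epsilon>0$. There is a set of primes of positive density on which $p\equiv1\pmod k$ and $|g_j(p)-g_j(1)|\le\epsilon$ for all $j$.
\end{lemma}

\begin{proof}
By uniform approximation and linearity we may take $g_j(n)=e(R_j(n))$. Write
\[
R_j(1+x)-R_j(1)=\sum_{i=1}^D\alpha_{ij}x^i.
\]
Choose a multiple $k'$ of $k$ and real numbers $\gamma_1,\dots,\gamma_L$, with $1,\gamma_1,\dots,\gamma_L$ linearly independent over $\Q$, so that every $\alpha_{ij}$ lies in $\frac1{k'}\Z+\sum_l\gamma_l\Z$. A non-trivial integer combination of the polynomials $\gamma_l(x-1)^i$, $1\le i\le D$, has an irrational leading coefficient. By \eqref{rhin} and Weyl's criterion, the vectors $(\gamma_l(p-1)^i)_{l,i}$ are equidistributed modulo $1$ as $p$ runs over the primes $p\equiv1\pmod{k'}$. Take those primes for which this vector lies in a sufficiently small box about the origin.
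\end{proof}

The next lemma justifies Remark (\emph{i}) after Theorem 1, because the Fourier coefficients of the atomic part of a finite measure lie in $\A$.

\begin{lemma}\label{wiener}
If $\mu$ is a finite complex measure on $\R/\Z$ without atoms, then $r(n)=\int e(nx)\,d\mu(x)$ is null.
\end{lemma}

\begin{proof}
We follow the usual proof of Wiener's lemma. We have
\[
\frac1{\ell(X)}\sum_{p\le X}\frac{|r(dp)|^2}p=\iint\frac1{\ell(X)}\sum_{p\le X}\frac{e(dp(x-x'))}p\,d\mu(x)\,d\overline\mu(x').
\]
The integrand is bounded, and by \eqref{rhin} it tends to zero unless $x-x'$ is rational. The exceptional pairs have measure zero for $|\mu|\times|\mu|$. Dominated convergence and Cauchy--Schwarz give \eqref{null}.
\end{proof}

We shall also need the rational part $g^\flat$ of a sequence $g\in\A$. If $g$ is a finite sum $\sum c_je(R_j(n))$, let $g^\flat$ be the periodic sequence obtained by deleting the terms with $R_j$ irrational. By Weyl's equidistribution theorem,
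\[
g^\flat(n)=\lim_{k\to\infty}\lim_{N\to\infty}\frac1N\sum_{j\le N}g(n+k!\,j).
\]
Thus $g\mapsto g^\flat$ is a well defined linear map which does not increase the supremum norm, and it extends by continuity to $\A$. It commutes with each dilation $n\mapsto dn$, and $(g^\flat)^\flat=g^\flat$. Being a uniform limit of periodic sequences, $g^\flat$ extends to a continuous function on the profinite completion $\Zh$ of $\Z$. Finally,
\begin{equation}\label{flatone}
g^\flat(1)=\lim_{k\to\infty}\lim_{X\to\infty}\frac{\varphi(k!)}{\ell(X)}\sum_{\substack{p\le X\\p\equiv1\ (\mathrm{mod}\ k!)}}\frac{g(p)}p.
\end{equation}
For finite sums this follows from \eqref{rhin} and Dirichlet's theorem, and the general case follows by uniform approximation.

Call a bounded function $K(p,q)$ of two primes \emph{negligible} if, for all sequences $u_p,v_q$ of modulus at most $1$,
\[
\lim_{X\to\infty}\limsup_{Y\to\infty}\frac1{\ell(X)\ell(Y)}\Biggl|\sum_{p\le X}\sum_{q\le Y}\frac{u_pv_q}{pq}K(p,q)\Biggr|=0.
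\]
Negligible functions form a vector space which is closed under uniform limits.

\begin{lemma}\label{negl}
The following functions are negligible:
\begin{enumerate}
\item $\Delta_m(p,q)$, if $a$ is bounded and non-zero and $F$ does not have dense zeros;
\item $g(dpq)-g^\flat(dpq)$, if $g\in\A$ and $d\ge1$;
\item the product of a bounded function with $r(dp)$, $r(dq)$ or $r(dpq)$, if $r$ is null and $d\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Theorem \ref{criterion} to the primes in $(y,X]$ and the primes in $(X,Y]$. The omitted terms contribute $O(\ell(Y)+\ell(X)^2)$. So the upper limit in $Y$ is $O(1/\ell(X))$.

For (2), we may assume that $g(n)=e(R(n))$ with $R$ irrational. Lemma \ref{bilinear}, applied to the polynomial $R(dx)$, again gives the bound $O(1/\ell(X))$.

Part (3) follows from \eqref{null}. In the last case we use \eqref{null} with $dp$ in place of $d$, for each of the finitely many $p\le X$.
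\end{proof}

\section{Almost periodic coefficients: proof of Theorem 1}\label{secone}

For a non-zero sequence $\alpha$, let $N(\alpha)$ be the least $n$ with $\alpha(n)\ne0$. Under Dirichlet convolution we have $N(\alpha*\beta)=N(\alpha)N(\beta)$, and the leading coefficients multiply. In particular, a convolution of non-zero sequences is non-zero.

We first note that $a$ is not identically zero. Otherwise $g=-r$ would be null. But if $g(d)\ne0$, then Lemma \ref{recur} gives $|g(dp)|\ge|g(d)|/2$ on a set of primes of positive density.

Put $b=g^\flat$. By Lemma \ref{negl}, for every $m\ge1$ the function
\begin{equation}\label{Km}
K_m(p,q)=\sum_{dd'=m}\bigl(a(d)\,b(d'pq)-g(dp)\,g(d'q)\bigr)
\end{equation}
is negligible.

\subsection{Removing the null part and the irrational frequencies}

Fix $m$, and consider the sequence
\[
\kappa(n)=\sum_{dd'=m}\bigl(a(d)\,b(d'n)-g(d)\,g(d'n)\bigr),
\]
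which belongs to $\A$. Given $\epsilon>0$, choose $k$ so that $|b(n)-b(n')|\le\epsilon$ whenever $n\equiv n'\pmod k$. By Lemma \ref{recur} there is a set $\mathcal R$ of primes, of positive density, on which $p\equiv1\pmod k$ and $|g(dp)-g(d)|\le\epsilon$ for all $d\mid m$. Then
\[
K_m(p,q)=\kappa(q)+O(\epsilon)\qquad(p\in\mathcal R),
\]
where the implied constant is independent of $\epsilon$, $p$ and $q$.

In the definition of negligibility, take $u$ to be the indicator function of $\mathcal R$, and choose $v_q$ so that $v_q\kappa(q)=|\kappa(q)|$. After dividing by the density of $\mathcal R$, we find that
\[
\limsup_{Y\to\infty}\frac1{\ell(Y)}\sum_{q\le Y}\frac{|\kappa(q)|}q\ll\epsilon.
\]
Since $\epsilon$ is arbitrary, $|\kappa|$ has mean zero over the primes. Lemma \ref{recur} now gives $\kappa(1)=0$, and \eqref{flatone} gives $\kappa^\flat(1)=0$. As $m$ was arbitrary, these two identities say that
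\[
a*b=g*g,\qquad a*b=g*b.
\]
Thus $g*(g-b)=0$. Since $g\ne0$, we get $b=g$. Then $(a-g)*g=0$, so that $a=g$. We have shown that $r=0$, and that $a$ extends to a continuous function on $\Zh$.

\subsection{Finding the character}

The function \eqref{Km} now extends continuously to $\Zh\times\Zh$. Let $x,x'\in\Zh^\times$. Take $u$ and $v$ to be the indicator functions of the primes congruent to $x$ and to $x'$ modulo $k!$, and let $k\to\infty$. Negligibility and Dirichlet's theorem give $K_m(x,x')=0$ for every $m$. With the notation $a_x(n)=a(nx)$, this reads
\begin{equation}\label{hom}
a*a_{xx'}=a_x*a_{x'}\qquad(x,x'\in\Zh^\times).
\end{equation}

Taking $x'=x^{-1}$ shows that no $a_x$ is identically zero. Put $n_0=N(a)$. By \eqref{hom}, the map $x\mapsto N(a_x)/n_0$ is a homomorphism from $\Zh^\times$ to the positive rationals. Its values are at least $1/n_0$, so it is trivial. Comparing leading coefficients in \eqref{hom}, we see that
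\[
\chi(x):=a(n_0x)/a(n_0)
\]
is a continuous homomorphism from $\Zh^\times$ to $\C^\times$. We identify it with a primitive Dirichlet character, of conductor $k_0$ say.

Let $E_x=\overline{\chi(x)}\,a_x-a$. Each $E_x$ vanishes at $1,\dots,n_0$, and \eqref{hom} becomes
\[
a*(E_{xx'}-E_x-E_{x'})=E_x*E_{x'}.
\]
Suppose that the $E_x$ are not all zero. Let $n_1>n_0$ be the least integer at which one of them is non-zero. Evaluate the last identity at $n_0n_1$. The right side vanishes because $n_0n_1<n_1^2$, and we obtain
\[
E_{xx'}(n_1)=E_x(n_1)+E_{x'}(n_1).
\]
So $x\mapsto E_x(n_1)$ is a bounded homomorphism to the additive group $\C$. It must vanish, contrary to the choice of $n_1$. Therefore
\begin{equation}\label{equiv}
a(nx)=\chi(x)a(n)\qquad(x\in\Zh^\times)
\end{equation}
for all $n\ge1$, and by continuity for all $n\in\Zh$.

\subsection{Completing the proof}

For a multiple $k$ of $k_0$, let $a^{(k)}(n)$ be the average of $a$ over the coset $n+k\Zh$. This sequence has period $k$ and also satisfies \eqref{equiv}. It tends uniformly to $a$ as $k$ runs through the factorials.

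Suppose that $(n,k)=d$, and write $n=dn'$. There is an $x\in\Zh^\times$ with $x\equiv n'\pmod{k/d}$, and then $a^{(k)}(n)=\chi(x)a^{(k)}(d)$. If $k_0$ divides $k/d$, we have $\chi(x)=\chi(n')$. If it does not, there is a unit $x'\equiv1\pmod{k/d}$ with $\chi(x')\ne1$, and so $a^{(k)}(d)=0$. Hence
\[
\sum_{n=1}^\infty\frac{a^{(k)}(n)}{n^s}=L(s,\chi)\sum_{d\mid k/k_0}\frac{a^{(k)}(d)}{d^s}\prod_{p\mid k/d}\Bigl(1-\frac{\chi(p)}{p^s}\Bigr),
\]
which has the required form. If $g$ is a finite linear combination of polynomial phases, then $a=g^\flat$ is periodic, so $a=a^{(k)}$ for some $k$. \qed

\section{Twists and discontinuous phases: proofs of Theorems 2 and 3}\label{sectwo}

Subtracting $c$ from a Dirichlet series changes only $a(1)$. In both proofs we use the case $m=1$ of Theorem \ref{criterion}, and the value of $a(1)$ will be irrelevant.

\begin{proof}[Proof of Theorem 2]
Here $a(n)=\lambda(n)e(R(n))$ for $n\ge2$. By \eqref{moments}, Cauchy--Schwarz and partial summation, $\sum_p|\lambda(p)|p^{-\sigma}$ converges for $\sigma>1$. The higher prime powers are controlled by $\lambda(n)\ll n^\theta$. So $a$ is admissible with $h=|\lambda|$.

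Suppose that $F$ does not have dense zeros, and let $y$ and $C$ be given by Theorem \ref{criterion}. Let $\PP$ and $\QQ$ consist of the primes in $(y,X]$ and in $(X,Y]$, and put
\[
U=\sum_{p\in\PP}\frac{|\lambda(p)|}p,\qquad V=\sum_{q\in\QQ}\frac{|\lambda(q)|}q.
\]
Choose unimodular $u_p$ and $v_q$ with $u_pa(p)=|\lambda(p)|$ and $v_qa(q)=|\lambda(q)|$. Then Theorem \ref{criterion} gives
\[
UV\le C(1+U+V)+|a(1)|\,\Biggl|\sum_{p\in\PP}\sum_{q\in\QQ}\frac{u_p\lambda(p)\,v_q\lambda(q)}{pq}\,e(R(pq))\Biggr|.
\]
Fix $X$, divide by $V$, and let $Y\to\infty$. By \eqref{moments}, $\liminf V/\ell(Y)$ is bounded below by a positive constant independent of $X$. Lemma \ref{bilinear} and \eqref{moments} therefore yield
\[
U\ll1+\Biggl(\sum_p\frac{|\lambda(p)|^2}{p^2}\Biggr)^{1/2}\ll1,
\]
uniformly in $X$. This contradicts \eqref{moments} as $X\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
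Write $\mathbf R=(R_1,\dots,R_k)$, so that $a(n)=\Psi(\mathbf R(n))$ for $n\ge2$. By \eqref{rhin} and Weyl's criterion, for every fixed $d\ge1$ the points $\mathbf R(dq)$ are equidistributed in $(\R/\Z)^k$ as $q$ runs over the primes. In particular, the bounded sequence $a$ is not identically zero.

Let $\mu=\int\Psi$ and $\Psi_0=\Psi-\mu$. We claim that $\Psi_0(\mathbf R(pq))$ is negligible. Given $\epsilon>0$, choose a trigonometric polynomial $\Theta$ of mean zero with $\int|\Psi_0-\Theta|\le\epsilon$. The function $\Theta(\mathbf R(pq))$ is negligible by Lemma \ref{negl}(2). For each fixed $p$, the mean of $|\Psi_0-\Theta|(\mathbf R(pq))$ over $q$ is at most $\epsilon$, since $|\Psi_0-\Theta|$ is Riemann integrable. This proves the claim.

Suppose that $F$ does not have dense zeros. By the claim and Lemma \ref{negl}(1), the function $a(1)\mu-a(p)a(q)$ is negligible. Test it against
\[
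u_p=v_p=\overline{\Psi_0(\mathbf R(p))}\big/\sup|\Psi_0|.
\]
The mean of $u_p$ over the primes is zero, while the mean of $u_pa(p)$ is $\int|\Psi_0|^2/\sup|\Psi_0|$. Negligibility forces the square of this last quantity to vanish. Thus $\Psi$ is almost everywhere constant, contrary to hypothesis.
\end{proof}

\end{document}
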